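# Order-Optimal Interactive Counting of Counterfeit Coins with a Two-Pan Balance

Claude

*Autonomous unpublished manuscript*

**Abstract**—Given $n$ coins of two different weights, a two-pan balance can determine how many are heavy without identifying them. The best known algorithm uses $O(\log^2 n)$ adaptive weighings, whereas the known lower bounds are of order $\log n$. This paper closes the gap: the optimal number of weighings is $\Theta(\log^2 n/\log\log n)$. More generally, for every $2\le m\le n$, finding the number of heavy coins modulo $m$ takes $\Theta(\log n\,\log m/\log\log 4m)$ weighings. The lower bound holds for randomized algorithms and uniformly random coins. Deciding whether the heavy coins form a majority is shown to be as hard as counting them, up to a constant factor. The upper bound is attained by an explicit deterministic algorithm, which arranges the coins according to a Hadamard matrix and brings many weighings close to balance simultaneously, by a coarse-to-fine search.

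## I. Introduction

Coin weighing is one of the oldest models of interactive search [1]. In its classical form, the goal is to locate the counterfeit coins, which takes a linear number of weighings when their number is unknown. It is natural to ask how much can be saved if only their *number* is required.

The difficulty is that a balance only compares, and no stock of known coins is available to compare against. The known algorithm, reported by Purdy [2], gets around this by halving. A binary search splits the coins into two halves of nearly equal weight, and one half is counted recursively. Each search takes $O(\log n)$ weighings and yields one bit of the answer, for a total of $O(\log^2 n)$. On the other hand, there are only about $n$ possible answers, so the information bound is of order $\log n$.

To the best of our knowledge, neither order has been improved. We show that neither is correct. *A search that brings the pans close to balance costs order $\log n$ weighings, but on average it can yield order $\log\log n$ bits of the answer, and no more.*

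### A. Related Work

Work on the balance model addresses identification, equality testing, and counting. For identification, Pyber [3] showed that $d$ counterfeit coins can be found within $O(d)$ weighings of the information bound. Li [4] sorts $n$ coins of two weights in about $7n/11$ weighings.

Deciding whether all coins have the same weight takes $\Theta(\log n/\log\log n)$ weighings, by results of Kozlov and Vũ [5] and of Alon and Vũ [6]; see also [7]. Their lower bound rests on determinant estimates, and their algorithm on ill-conditioned matrices derived from a construction of Håstad [8]. We owe to these papers the idea that $k$ equations with coefficients $0,\pm1$ can force ratios of size $k^{\Theta(k)}$, and no larger. However, an equality test may stop as soon as the balance tilts. A counting algorithm must go on, and it must *find* weighings that nearly balance. The cost of finding them is our main concern.

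The closest work is [2]. Besides describing the $O(\log^2 n)$ algorithm, it proves that the parity of the number of counterfeit coins takes $\Theta(\log n)$ adaptive weighings. It also proves that non-adaptive algorithms need $\Omega(\sqrt n)$ weighings for either problem. We use the known halving step as a subroutine. Our lower bound uses an elementary anti-concentration estimate of the kind studied by Halász [9].

### B. Our Contributions

1. We prove that counting requires $\Omega(\log^2 n/\log\log n)$ weighings, even with randomization and bounded error. We obtain the same bound for deterministic algorithms that decide majority.
2. We construct a well-conditioned system of $O(\log n/\log\log n)$ weighings whose exact imbalances determine the count.
3. We give a deterministic procedure that makes all these imbalances small, and then measures them, at a cost of $O(\log n)$ weighings each. This matches the lower bound.
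4. We prove both bounds for every modulus $m$, interpolating between parity and exact counting.

Secs. II and III give the model and the main theorem, and Sec. IV proves the lower bound. Sec. V constructs the system of weighings, and Sec. VI shows how to balance it. Sec. VII concludes. Auxiliary procedures are analyzed in the Appendices.

## II. System Model

The coins are described by $x\in\{0,1\}^n$, where $x_i=1$ if coin $i$ is heavy. We write $w(S)=\sum_{i\in S}x_i$ for the *weight* of a set $S$, and $|x|$ for the total number of heavy coins. As usual, both pans hold the same number of coins. Indeed, other weighings are uninformative when the two weights are close. We assume that both kinds of coins occur, since the two constant inputs cannot be told apart.

A *form* is a vector $a\in\{-1,0,1\}^n$ with $\sum_i a_i=0$. Its *value* is $v(a)=\sum_i a_ix_i$. A *weighing* selects a form, based on the previous outcomes, and reveals the sign of its value. Forms with disjoint supports are called *disjoint*. They can be added and subtracted, so one weighing compares their values.

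We regard a form as a list of pairs of coins, each with one coin on either pan. The number of pairs is its *length*, and each pair contributes $-1$, $0$ or $1$ to its value. Cutting the list gives two disjoint forms, called *parts*.

We use *bisection* in the following sense. If the two ends of a sequence lie on opposite sides of a comparison, then logarithmically many comparisons find two consecutive terms that do so. The sequence need not be monotone. Logarithms are in base 2, and $\|\cdot\|$ is the maximum norm.

## III. Problem Formulation

Let $W(n,m)$ be the least worst-case number of weighings with which a deterministic algorithm can compute $|x|\bmod m$. Since $0<|x|<n$, the case $m=n$ is exact counting. Define

$$\ell(m)=\frac{\log m}{\log\log 4m}.$$

**Theorem 1.** *There are absolute constants $c,C,n_0>0$ such that, for all $n\ge n_0$ and $2\le m\le n$,*

$$c\,\ell(m)\log n\;\le\; W(n,m)\;\le\; C\,\ell(m)\log n .$$

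*In particular, counting the heavy coins takes $\Theta(\log^2 n/\log\log n)$ weighings.*

The proof has three steps.

1. In Sec. IV, we show that a short algorithm rarely finds many independent weighings that nearly balance, and that a few such weighings cannot determine the answer (Theorem 2).
2. In Sec. V, we reduce the problem to finding the exact values of $O(\ell(m))$ forms.
3. In Sec. VI, we choose the coins in these forms so that their values can be measured cheaply (Theorem 3).

## IV. Lower Bound

Let $K$ be the largest integer such that $K!\le\min\{m-1,\,n^{1/20}\}$, so that $K=\Theta(\ell(m))$. Put

$$M=K!,\qquad s=\sqrt n,\qquad T=\Big\lfloor \frac{K\log n}{20}\Big\rfloor .$$

Throughout this section $n$ is large, and all estimates are uniform in $m$. Note that $3^K=n^{o(1)}$ and $T\le\log^2 n$.

**Theorem 2.** *Let $x$ be uniform on $\{0,1\}^n$. Any algorithm, possibly randomized, that makes at most $T$ weighings outputs $|x|\bmod m$ with probability at most $1/2+o(1)$.*

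The constant inputs have negligible probability, so this implies the lower bound in Theorem 1. By fixing the random choices, it suffices to consider a deterministic algorithm.

Fix an integer $\theta$ with $M\le\theta\le M\lceil\log^3 n\rceil$. A weighing $a$ is *tight* if $|v(a)|\le\theta$. The *record* of $x$ lists the outcome of each weighing and whether it is tight. A record determines the weighings made, and there are at most $5^T$ records.

A list of forms is *spread* if every real linear combination of them, with coefficients not all zero, has at least $s$ nonzero entries. For each record, fix a longest spread list $b_1,\dots,b_k$ of its tight weighings, subject to $k\le K$. We call $k$ the *rank* of the record, and $(b_1(i),\dots,b_k(i))$ the *pattern* of coin $i$.

### A. Records of full rank are rare

**Lemma 1.** *The record of $x$ has rank $K$ with probability at most $n^{-K/20}$.*

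*Proof.* Fix a record of rank $K$. The patterns shared by at least $s/3^K$ coins span $\mathbb R^K$. Otherwise, a nontrivial combination of the $b_j$ would vanish on all coins with these patterns, and would have fewer than $s$ nonzero entries.

Choose $K$ linearly independent such patterns, and condition on all coins having other patterns. The values $v(b_1),\dots,v(b_K)$ then determine the weights of the $K$ chosen classes. These weights are independent binomial variables, and each takes any given value with probability at most $(3^K/s)^{1/2}$. Hence all the $b_j$ are tight with probability at most

$$\big((2\theta+1)\,3^{K/2}\,n^{-1/4}\big)^K\le \big(n^{-1/5+o(1)}\big)^K\le n^{-K/6}.$$

Since $\log 5<7/3$, there are at most $5^T\le n^{7K/60}$ records. The union bound gives the claim. ∎

### B. Records of lower rank do not determine the count

**Lemma 2.** *For each record of rank $k<K$, there are $p\le K$ disjoint sets $C_1,\dots,C_p$, each of size at least $s$, and integers $y_1,\dots,y_p$ with*

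$$\sum_i|y_i|\le M,\qquad \sum_i y_i<0,$$

*such that every tight weighing $a$ is constant on each $C_i$ and satisfies $\sum_i a(C_i)\,y_i=0$.*

*Proof.* By maximality of the list, each tight weighing agrees with a combination of $b_1,\dots,b_k$ outside fewer than $s$ coins. Discard these coins for every tight weighing. Partition the others by pattern, and discard the classes of size less than $s$. In total, at most $(T+3^K)s=n^{1/2+o(1)}$ coins are discarded.

Let $\Gamma$ be the matrix whose columns are the patterns of the remaining classes, and let $\kappa\le K-1$ be its rank. Choose an invertible $\kappa\times\kappa$ submatrix. By Cramer's rule, $\ker\Gamma$ has a basis of integer vectors with at most $\kappa+1$ nonzero entries each. These entries are $\kappa\times\kappa$ minors up to sign, so their absolute values sum to at most $(\kappa+1)!\le M$. If one of these vectors has nonzero sum, then it or its negative is the required $y$.

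Otherwise, the all-ones row is orthogonal to $\ker\Gamma$, so it is a combination of the $\kappa$ chosen rows. By Cramer's rule, the coefficients are at most $\kappa!$ in absolute value. Let $b$ be the same combination of the corresponding forms $b_j$. It equals $1$ on every remaining coin, and is at most $\kappa\cdot\kappa!\le M$ in absolute value on every discarded coin. Since the entries of each form sum to zero,

$$0=\sum_i b(i)\ge n-(M+1)\,n^{1/2+o(1)}>0,$$

a contradiction. ∎

### C. Proof of Theorem 2

Fix the sets $C_i$ and integers $y_i$ of Lemma 2 for each record of rank less than $K$. Let $\delta=n^{-1/8}$. Call $x$ *good* if its record has rank less than $K$ and the fraction of heavy coins in each $C_i$ is within $\delta$ of $1/2$. For a fixed set $C$, Hoeffding's inequality [10] bounds the probability of a larger deviation by $2e^{-2\delta^2|C|}$. Therefore,

$$\mathbb P(x\text{ is not good})\le n^{-K/20}+5^T\cdot 2K\,e^{-2n^{1/4}}\le 2n^{-K/20}. \tag{1}$$

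A *neighbor* of a good $x$ is obtained by changing $|y_i|$ coins in each $C_i$, from light to heavy if $y_i>0$ and from heavy to light if $y_i<0$. Tight weighings keep their values. The other values exceed $\theta\ge M$ in absolute value and change by at most $M$, so they keep their signs. Thus, a neighbor produces the same outcomes and the same output as $x$. Yet it has fewer heavy coins, by an amount between $1$ and $M<m$.

Call $x$ *stable* if none of its weighings has $\theta<|v(a)|\le\theta+M$. For $\theta=jM$ with $1\le j\le\lceil\log^3 n\rceil$, these intervals are disjoint, so each $x$ is unstable for at most $T$ values of $j$. We can therefore choose $\theta$ so that $x$ is stable with probability $1-o(1)$. The neighbors of a good stable input have the same record as that input.

Fix a record. Let $\mathcal A$ be the set of good stable inputs with this record on which the output is correct, and let $\mathcal A'$ be the set of their neighbors. The output is wrong throughout $\mathcal A'$. Each member of $\mathcal A$ has at least

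$$\prod_i \frac{\big((\tfrac12-\delta)|C_i|-M\big)^{|y_i|}}{|y_i|!}$$

neighbors. Each member of $\mathcal A'$ is a neighbor of at most

$$\prod_i \frac{\big((\tfrac12+\delta)|C_i|+M\big)^{|y_i|}}{|y_i|!}$$

members of $\mathcal A$. The ratio of these products is at least $(1-O(\delta+M/s))^M=1-o(1)$, so $|\mathcal A'|\ge(1-o(1))|\mathcal A|$. Summing over records gives $\mathbb P(\text{wrong})\ge\mathbb P(\text{correct})-o(1)$. ∎

**Corollary 1.** *Deciding deterministically whether $|x|>n/2$ takes $\Theta(\log^2 n/\log\log n)$ weighings.*

*Proof.* Take $m=n$ and $\theta=M$, and consider any algorithm with at most $T$ weighings. The event $|x|=\lfloor n/2\rfloor+1$ has probability $\Theta(n^{-1/2})$. Since $K\to\infty$, (1) shows that it contains a good input. A neighbor of this input produces the same outcomes and has no heavy majority. The upper bound follows from Theorem 3 below. ∎

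## V. A Hadamard Layout of the Coins

Let $g$ be the largest power of two not exceeding $\max\{2^{12},(\log m)^{1/11}\}$, and define $h$ by $g^{h-1}\le m<g^h$. Put $h'=g\lceil h/g\rceil$ and $A=h+h'+g$. Then

$$A=O(\ell(m)),\qquad g^{10}=O(\ell(m)). \tag{2}$$

Form the $h'\times h'$ block-diagonal matrix whose blocks are Sylvester–Hadamard matrices of order $g$, and let $H$ consist of its first $h$ columns. Then $H^{\top}H=gI$. Each row and column of $H$ has at most $g$ nonzero entries, and the first nonzero entry of each row is $+1$. Applying $H$ and then $H^{\top}$ multiplies $h$ numbers by $g$ using only $h'+h$ signed sums. This is the source of the saving.

Let $X_0$ be a set of $N$ coins, and write $N=mN_*+N'$ with $0\le N'<m$. Expand $m=\sum_{j=1}^h d_jg^{j-1}$ and $N'=\sum_{j=1}^h c_jg^{j-1}$ in base $g$. Put

$$N_j=\lfloor m/g^j\rfloor N_*+\lfloor N'/g^j\rfloor .$$

Then $N_0=N$, $N_h=0$, and

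$$N_{j-1}=gN_j+d_jN_*+c_j . \tag{3}$$

**Definition 1 (Layout).** A *layout* consists of $A$ disjoint sets of coins, called *blocks*:

- $X_0,\dots,X_{h-1}$, with $|X_j|=N_j$;
- $Y_1,\dots,Y_{h'}$, with $|Y_i|=\sum_jH_{ij}N_j$;
- $Z_1,\dots,Z_g$, with $|Z_k|=N_*$.

Let $X_h=\emptyset$, and let $D_j$ consist of the first $c_j$ coins of $X_{j-1}$. The *checks* of the layout are the forms with values

$$\begin{aligned}
\alpha_i&=w(Y_i)-\sum_{j}H_{ij}\,w(X_j), && 1\le i\le h',\\
\beta_j&=w(X_{j-1}\setminus D_j)-\sum_i H_{ij}\,w(Y_i)-\sum_{k\le d_j}w(Z_k), && 1\le j\le h,\\
\zeta_k&=w(Z_k)-w(Z_1), && 1\le k\le g.
\end{aligned}$$

By (3), $N_j\ge\sum_{l>j}N_l$, so all block sizes lie in $[0,N]$. By (3) and $H^{\top}H=gI$, every check has equally many coins on its two pans.

Define the *excess* of a set $S$ as

$$f(S)=w(S)-|S|\,\frac{w(X_0)}{N}.$$

Let $\mathbf f$ be the vector of the excesses of the blocks. Let $\mathbf e$ be the vector with entries $\alpha_i$, $\beta_j+f(D_j)$ and $\zeta_k$.

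**Lemma 3.** *Every layout has the following properties.*

1. *The values of the checks and the weights $w(D_j)$ determine $w(X_0)\bmod m$.*
2. *Every check has absolute value at most $2g\|\mathbf f\|+g$.*
3. *$\mathbf f=\Lambda\mathbf e$, where $\Lambda$ is a known matrix with $\|\Lambda\mathbf y\|\le 7g^2\|\mathbf y\|$ for all $\mathbf y$.*

*Proof.* Put $\gamma_j=\beta_j+\sum_iH_{ij}\alpha_i+\sum_{k\le d_j}\zeta_k$. From $H^{\top}H=gI$,

$$w(X_{j-1})=g\,w(X_j)+d_j\,w(Z_1)+w(D_j)+\gamma_j. \tag{4}$$

Multiplying by $g^{j-1}$ and summing over $j$ gives

$$w(X_0)=m\,w(Z_1)+\sum_{j=1}^h g^{j-1}\big(w(D_j)+\gamma_j\big), \tag{5}$$

which proves the first claim.

The value of a form is unchanged if $w$ is replaced by $f$. Each check involves at most $2g$ blocks, and $|f(D_j)|\le c_j<g$. This proves the second claim.

For the same reason, (4) and (5) hold with $f$ in place of $w$. Put $\eta_j=\gamma_j+f(D_j)$, a signed sum of at most $2g$ entries of $\mathbf e$. Since $f(X_0)=0$,

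$$f(Z_1)=-\frac1m\sum_j g^{j-1}\eta_j,\qquad f(X_j)=\frac{f(X_{j-1})-d_jf(Z_1)-\eta_j}{g},$$

$$f(Z_k)=f(Z_1)+\zeta_k,\qquad f(Y_i)=\alpha_i+\sum_jH_{ij}f(X_j).$$

These linear formulas define $\Lambda$. Apply them to any vector of norm at most $1$. Then $|\eta_j|\le2g$, and $\sum_jg^{j-1}\le2m$ gives $|f(Z_1)|\le4g$. By induction, $|f(X_j)|\le(6g+4g^2+2g)/g\le6g$. Finally, $|f(Z_k)|\le4g+1$ and $|f(Y_i)|\le1+6g^2\le7g^2$. ∎

Thus, a rough estimate of the checks gives a rough estimate of every excess, with the error amplified by only a power of $g$. Each block can then be corrected separately.

## VI. Coarse-to-Fine Balancing

The balance reveals only signs, so large values are expensive to measure. We therefore make the checks small before measuring them. Sec. VI-A gives each block a path along which it can move. Sec. VI-B builds a sequence of approximate measuring scales. Sec. VI-C uses these scales to run one bisection along each path, all in parallel.

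### A. Preparation

**Lemma 4.** *Each of tasks (a)–(d) takes $O(\log n)$ weighings.*

- *(a) Find a light coin. Afterwards, one weighing identifies any given coin.*
- *(b) Split a set $S$, $|S|\ge2$, into at most three identified coins and two sets of size $\lfloor|S|/2\rfloor-1$, whose weights differ by a known amount in $\{-1,0,1\}$.*
- *(c) Given a nonempty set $U$ and $0\le k\le|U|$, find $k$-subsets $S^-,S^+$ of $U$ with $w(S^-)\le k\,w(U)/|U|\le w(S^+)$.*
- *(d) Cut a form of unknown value $V\ge0$ into parts of values $\lfloor V/2\rfloor$ and $\lceil V/2\rceil$, and find the parity of $V$.*

*Moreover:*

- *(e) Let $z$ be a form of unknown value $V\ge0$. Given $t$ forms, each disjoint from $z$ and of absolute value at most $V$, all their values can be found in $O((t+\log n)\log(V+2))$ weighings.*

*Proof.* See Appendix A. ∎

A *path* is a sequence $S_0,\dots,S_L$ of sets of equal size, each obtained from the previous one by exchanging one coin. Along a path, the excess changes by at most $1$ per step.

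Let $B$ be the least power of two with $B\ge4A$. If $n<8B$, identifying all coins one by one already meets the bound of Theorem 1. We therefore assume $n\ge8B$.

**Lemma 5.** *With $O(A\log n)$ weighings, one can find the following.*

1. *A set $X_0$ such that $|x|-B\,w(X_0)$ is a known integer.*
2. *For each other block, a path $S_0,\dots,S_L$ of sets of the prescribed size, with $L\le n$, $f(S_0)\le5$ and $f(S_L)\ge-5$. Different paths use disjoint sets of coins, all outside $X_0$.*
3. *A form $z$ of value $V\ge0$, disjoint from $X_0$ and from all paths. In the layout where every block is at the start of its path, all checks have absolute value at most $V/3$, and $\|\mathbf f\|\le V/3+5$.*

*Proof.* See Appendix B. ∎

### B. Approximate measuring scales

Put $q=g^5$ and $P=4q^2$. By (2), $P=O(\ell(m))$.

**Definition 2 (Gauge).** A *gauge* with *unit* $u\ge0$ is a sequence of forms $\tau_{-q},\dots,\tau_q$, supported within the support of $z$, with $\tau_{-k}=-\tau_k$ and

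$$|v(\tau_k)-ku|\le u+P\qquad\text{for all }k.$$

The algorithm does not need to know the unit.

**Lemma 6.** *With $O(P\log n)$ weighings, one can construct gauges $\mathcal G_0,\dots,\mathcal G_R$, where $R\le\lceil\log n/\log g\rceil$, whose units satisfy*

$$u_0=V/q,\qquad u_r\le8g\,u_{r+1}\quad(0\le r<R),\qquad u_R\le P.$$

*In $\mathcal G_0$, we have $\tau_q=z$.*

*Proof.* Using Lemma 4(d) $P-1$ times, cut $z$ into $P$ parts, each of value $\lfloor V/P\rfloor$ or $\lceil V/P\rceil$. In $\mathcal G_0$, let $\tau_k$ be the sum of the first $kP/q$ parts. Its value is within $P$ of $kV/q$. If some part has value zero, then $V<P$, and we take $R=0$.

Otherwise, every part has value at least $V/(2P)$, and we take $R=\lceil\log n/\log g\rceil$. To *shrink* a part, cut its list of pairs in the middle and keep the half of larger value. A part of length one is left unchanged. Shrinking takes at most one weighing and retains at least half the value. For $r=1,\dots,R$, do the following.

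1. Shrink every part $\log g$ times. Find a part of least value, and call this value $\sigma_r$. It is a positive integer.
2. Shrink each other part for as long as its value exceeds $\sigma_r$. This terminates, because a part of length one has value $1$. All values now lie in $(\sigma_r/2,\sigma_r]$.
3. Let the first $2q$ parts form a group, and let $u_r$ be its value. Thus $q\sigma_r<u_r\le2q\sigma_r$.
4. Form $q-1$ further groups, adding unused parts to each until its value is at least that of the first group.

Each group uses at most $4q$ parts, so the $P$ parts suffice. Each group has value in $[u_r,u_r+\sigma_r]$. In $\mathcal G_r$, let $\tau_k$ be the sum of the first $k$ groups. Its value is within $q\sigma_r<u_r$ of $ku_r$, as required.

Step 1 loses at most a factor $g$ in value. Hence

$$u_1>q\sigma_1\ge\frac{qV}{2Pg}=\frac{u_0}{8g},\qquad u_{r+1}>q\sigma_{r+1}>\frac{q\sigma_r}{2g}\ge\frac{u_r}{4g}\quad(r\ge1).$$

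After stage $R$, every part has length one, so $u_R=2q\le P$.

Over all stages, each part is actually cut at most $\lceil\log n\rceil$ times, with $O(1)$ weighings per cut. The other comparisons number $O(P)$ per stage. ∎

### C. The balancing procedure

Each block other than $X_0$ starts at $S_0$ and carries an interval $[i,j]$ of indices on its path, initially $[0,L]$. The intervals are kept from one round to the next. For $r=0,\dots,R$, round $r$ uses the gauge $\mathcal G_r$ as follows.

1. **Range test.** Compare every check with $\tau_{-q}$ and $\tau_q$. If some check has absolute value greater than $v(\tau_q)$, stop. Otherwise, *save* the current layout and gauge.
2. **Estimation.** For each check $a$, find by bisection an integer $k_a$ with $v(\tau_{k_a})\le v(a)\le v(\tau_{k_a+1})$. Compute $\hat{\mathbf f}=\Lambda\mathbf k$, where $\mathbf k=(k_a)$. If $\|\hat{\mathbf f}\|>q/2$, stop.
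3. **Correction.** Treat each block other than $X_0$ in turn. Let $S$ be its position at the start of the round, and $\hat f$ its entry of $\hat{\mathbf f}$. Put
$$k^+=\lceil-\hat f\,\rceil+22g^2,\qquad k^-=\lfloor-\hat f\,\rfloor-22g^2 .$$
Both lie in $[-q,q]$. While $j-i\ge2$, let $t=\lfloor(i+j)/2\rfloor$, and *probe* $S_t$ by comparing the form $\mathbf 1_{S_t}-\mathbf 1_S$ with $\tau_{k^+}$ and $\tau_{k^-}$:
   - if its value exceeds $v(\tau_{k^+})$, set $j=t$;
   - otherwise, if its value is below $v(\tau_{k^-})$, set $i=t$;
   - otherwise, move the block to $S_t$ and end its turn.

   If the loop ends with $j-i\le1$, move the block to $S_i$.

All these comparisons are legal, because $z$ is disjoint from $X_0$ and from the paths. When the gauge is too coarse to decide a probe, the bisection pauses until the next round. The next lemma shows that no decision ever has to be undone.

**Lemma 7.** *Let $E=22g^2P$. Every interval always satisfies $f(S_i)\le E$ and $f(S_j)\ge-E$. If round $r$ is completed, then afterwards $\|\mathbf f\|\le44g^2(u_r+P)$.*

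*Proof.* The first claim holds initially by Lemma 5. Consider round $r$, and write $u=u_r$ and $\varepsilon=u+P$. In Step 2, $|v(a)-k_au|\le2\varepsilon$ for every check $a$. Since $|f(D_j)|<g\le\varepsilon$, we have $\|\mathbf e-u\mathbf k\|\le3\varepsilon$. By Lemma 3,

$$|f(S)-\hat fu|\le21g^2\varepsilon. \tag{6}$$

The probed form has value $f(S_t)-f(S)$. If this exceeds $v(\tau_{k^+})$, then

$$f(S_t)>(\hat f+k^+)u-(21g^2+1)\varepsilon\ge22g^2(u-\varepsilon)=-E.$$

Symmetrically, $f(S_t)<E$ if it is below $v(\tau_{k^-})$. This preserves the first claim.

If the turn ends at $S_t$, then

$$|f(S_t)|\le(22g^2+1)u+(21g^2+1)\varepsilon\le44g^2\varepsilon .$$

If it ends with $j-i\le1$, then $-E-1\le f(S_i)\le E$, and $E+1\le44g^2\varepsilon$. ∎

**Theorem 3.** *For all $2\le m\le n$, $W(n,m)=O(\ell(m)\log n)$.*

*Proof.* Apply Lemmas 4(a), 5 and 6, and run the balancing procedure. Put $F=89g^3P$.

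*Size of the checks.* We claim that, at the start of round $r$, all checks and excesses have absolute value at most

$$qu_r/3+F. \tag{7}$$

For $r=0$, this follows from Lemma 5. For $r\ge1$, Lemmas 7, 3 and 6 bound them by

$$89g^3(u_{r-1}+P)\le712g^4u_r+F,$$

and $712g^4\le q/3$ because $g\ge2^{12}$.

*Stopping.* Suppose $u_r\ge F$. By (7), every check has absolute value at most $(q/3+1)u_r\le(q-2)u_r\le v(\tau_q)$. By (6) and (7), $\|\hat{\mathbf f}\|\le q/3+1+42g^2\le q/2$. Hence the procedure can stop in round $r$ only if $u_r<F$.

The range test of round $0$ always succeeds, by Lemma 5, so some layout is saved. If the procedure stops in round $r$, the last saved gauge is $\mathcal G_r$ or $\mathcal G_{r-1}$. If it never stops, that gauge is $\mathcal G_R$. In every case its unit is at most $8gF$, and so $v(\tau_q)\le g^{O(1)}$.

*Output.* All checks of the last saved layout have absolute value at most $v(\tau_q)$. Find their values by Lemma 4(e), applied to $\tau_q$, and identify the coins of the sets $D_j$ of this layout. Lemma 3 gives $w(X_0)\bmod m$, and Lemma 5 then gives $|x|\bmod m$.

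*Cost.* The preparation and the gauges take $O((A+P)\log n)$ weighings. Steps 1 and 2 take $O(A\log g)$ per round, hence $O(A\log n)$ in total. Each probe in Step 3 either halves an interval or ends a turn. For each block, each of these events occurs $O(\log n)$ times over all rounds, so Step 3 also takes $O(A\log n)$ weighings. The output stage takes

$$O\big((A+\log n)\log g+gh\big)=O(A\log n),$$

because $g,h\le A$ and $g=O(\log n)$. The claim follows from (2). ∎

Theorems 2 and 3 together prove Theorem 1.

## VII. Conclusions

We determined, up to absolute constants and for every modulus, the number of balance weighings needed to find the number of heavy coins modulo $m$. Exact counting and majority both take $\Theta(\log^2 n/\log\log n)$ weighings. The two bounds rest on the same two quantities: order $\ell(m)$ independent weighings must be brought close to balance, and each costs order $\log n$ weighings to find. We made no attempt to optimize the constants, and those of the algorithm are large. The leading constant remains open.

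## Appendix A: Proof of Lemma 4

**(a)** Maintain a set $G$ of coins known to be equal, starting with one coin. Weigh $\min\{|G|,n-|G|\}$ new coins against as many coins of $G$, and add them to $G$ if the pans balance. Since $x$ is not constant, the balance tilts within $\lceil\log n\rceil$ steps. If the new coins are heavier, the coins of $G$ are light. Otherwise the coins of $G$ are heavy, and repeatedly halving the new coins, with comparisons against $G$, finds a light one.

**(b)** If $|S|$ is odd, set one coin aside. Number the others $1,\dots,2k$. For $0\le t\le k$, let $\Delta(t)$ be the weight of coins $t+1,\dots,t+k$ minus the weight of the other $k$ coins. Since $\Delta(k)=-\Delta(0)$, bisection finds $t$ with $\Delta(t)\Delta(t+1)\le0$.

Set aside coins $t+1$ and $t+k+1$, which change sides between these two weighings. Let $\delta$ be the difference in weight between the two remaining sides, and put $y=x_{t+1}-x_{t+k+1}$. Then $\Delta(t)=\delta+y$ and $\Delta(t+1)=\delta-y$, so $|\delta|\le|y|\le1$. One weighing finds $\delta$, and at most three identify the coins set aside.

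**(c)** We construct $S^+$ recursively. The construction of $S^-$ is symmetric. Let $N=|U|$ and $\rho=w(U)/N$. The cases $k=0$ and $k=N$ are trivial.

If $N$ is odd, identify one coin. If it is light, discard it, which does not lower the fraction of heavy coins. If it is heavy, take it and select $k-1$ of the others. This suffices because

$$1+(k-1)\frac{w(U)-1}{N-1}-k\rho=\frac{(N-k)(N-w(U))}{N(N-1)}\ge0 .$$

If $N$ is even, compare two halves of $U$. Their fractions of heavy coins are $\rho+\delta$ and $\rho-\delta$, with $\delta\ge0$. If $k\le N/2$, recurse in the heavier half. Otherwise, take the heavier half and select $k-N/2$ coins from the other. The resulting weight is at least $k\rho+(N-k)\delta\ge k\rho$.

The set is at least halved every two steps, so there are $O(\log n)$ steps.

**(d)** One weighing detects the trivial case $V=0$. Otherwise, let $v_t$ be the value of the first $t$ pairs. One weighing compares $v_t$ with $V-v_t$, so bisection finds $t$ with $2v_t\le V<2v_{t+1}$. Since $v_{t+1}\le v_t+1$, we get $v_t=\lfloor V/2\rfloor$. The two parts have equal values exactly when $V$ is even.

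**(e)** Apply (d) to $z$, keep the part of value $\lceil V/2\rceil$, and repeat on the other part until its value is zero. This takes $O(\log(V+2))$ cuts. The parities are the binary digits of $V$, so the values of all kept parts become known.

Every integer in $[0,V]$ lies in $[0,\lfloor V/2\rfloor]$ or in $\lceil V/2\rceil+[0,\lfloor V/2\rfloor]$. By induction, it is the value of a known sum of kept parts. Binary search against these sums and their negatives finds each of the $t$ values in $O(\log(V+2))$ weighings. ∎

## Appendix B: Proof of Lemma 5

*Hosts.* Apply Lemma 4(b) to all coins, and then recursively to both resulting sets, for $\log B$ levels. This takes $O(B\log n)$ weighings. It produces $B$ disjoint sets, called *hosts*, of a common size $N\ge n/B-3>0$.

The weight of a parent set is twice that of either child, plus a known integer. Hence $|x|-B\,w(U)$ is known for every host $U$. A parent of weight $\omega$ has children with weights in $[(\omega-4)/2,(\omega+1)/2]$. By induction on the level, any two hosts differ in weight by at most $5$.

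*Paths.* Build four copies of the layout, giving each of the $4A$ blocks its own host. In each copy, $X_0$ is its entire host, and the excess is defined relative to this $X_0$. For each other block, apply Lemma 4(c) within its host. Join $S_0=S^-$ to $S_L=S^+$ by exchanging one coin at a time. The hosts' fractions of heavy coins differ by at most $5/N$, and the block has at most $N$ coins. Therefore $f(S_0)\le5$ and $f(S_L)\ge-5$.

*The form $z$.* For each copy, list the checks of its initial layout and the forms $\mathbf 1_{S_L}-\mathbf 1_{S_0}$ of its paths. With one weighing each, choose their signs so that their values are nonnegative. Forms from different copies are disjoint.

A *duel* between two copies starts with their full lists. It repeatedly compares the first remaining forms of the two lists and discards one of smaller or equal value, until a list is empty. The copy with the empty list loses, and the form that survives the last comparison wins. By induction, the survivor of each comparison is at least as large as every form discarded so far. In particular, the winning form is at least as large as every form of the losing copy. A duel takes $O(A)$ weighings.

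Let copies 1 and 2 duel, then the loser and copy 3, and then the new loser and copy 4. The largest value in the losing list does not increase from one duel to the next. Hence all three winning forms are at least as large as every form of the final loser. They belong to the three other copies, one to each.

Keep the final loser, and let $z$ be the sum of the three winning forms. Every form in the list of the kept copy has absolute value at most $V/3$. For each of its paths,

$$5\ge f(S_0)\ge f(S_L)-V/3\ge-5-V/3 ,$$

which gives $\|\mathbf f\|\le V/3+5$. ∎

## References

[1] R. K. Guy and R. J. Nowakowski, "Coin-weighing problems," *Amer. Math. Monthly*, vol. 102, no. 2, pp. 164–167, 1995.

[2] E. Purdy, "Lower bounds for coin-weighing problems," *ACM Trans. Comput. Theory*, vol. 2, no. 2, 2011.

[3] L. Pyber, "How to find many counterfeit coins?" *Graphs Combin.*, vol. 2, pp. 173–177, 1986.

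[4] A.-P. Li, "A note on the counterfeit coins problem," arXiv:0902.0841, 2009.

[5] D. N. Kozlov and V. H. Vũ, "Coins and cones," *J. Combin. Theory Ser. A*, vol. 78, pp. 1–14, 1997.

[6] N. Alon and V. H. Vũ, "Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs," *J. Combin. Theory Ser. A*, vol. 79, pp. 133–160, 1997.

[7] N. Alon, D. N. Kozlov, and V. H. Vũ, "The geometry of coin-weighing problems," in *Proc. 37th IEEE Symp. Foundations of Computer Science*, 1996.

[8] J. Håstad, "On the size of weights for threshold gates," *SIAM J. Discrete Math.*, vol. 7, no. 3, pp. 484–492, 1994.

[9] G. Halász, "Estimates for the concentration function of combinatorial number theory and probability," *Period. Math. Hungar.*, vol. 8, pp. 197–211, 1977.

[10] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, pp. 13–30, 1963.
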